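# A Short Proof that One Invariant Generates the Affine Invariants of a Surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnaldsson and Valiquette showed that, on each branch of the equivalence problem for surfaces in affine 3-space, the differential invariants are either constant or generically generated by one invariant. We prove this by hand, with the same generators. A degree count in the Gauss–Codazzi equations replaces their computer-generated syzygy.

## 1 Introduction

By the Lie–Tresse theorem, the differential invariants of submanifolds under a Lie group action can be obtained from finitely many of them by invariant differentiation [6, 10]. The theorem does not say how many are needed. For generic surfaces in Euclidean, equi-affine, conformal and projective 3-space, Olver [11] and Hubert and Olver [8] found that one is enough.

Arnaldsson and Valiquette [1] treated the full affine group ${\rm A}(3)={\rm GL}(3)\ltimes\mathbb R^3$, including the degenerate branches. Their main theorem is that on every branch with non-constant invariants, a single invariant generically generates all the others. For surfaces with non-zero Pick invariant, their proof rests on a quintic syzygy of about sixty terms, found with Mathematica. Ruled surfaces require a further syzygy, and parabolic surfaces require recurrence relations up to order eight.

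In related work, Zhao and Gao [13] computed the moving frame equations at elliptic points. Chen and Merker studied parabolic surfaces under the equi-affine group [3]. They also studied non-degenerate complex surfaces under ${\rm A}(3)$ [4], giving four generators when the Pick invariant is non-zero and referring to the method of [1, 11] for further reductions.

In this paper we prove the theorem of [1] on all branches, without using any result of that paper. The proof has three ingredients.

- One power series identity gives the Maurer–Cartan matrix on every branch, and it suffices to generate the entries of that matrix.
- In asymptotic coordinates, the same four short Gauss–Codazzi equations govern all elliptic and hyperbolic branches. On the ruled branches they can be solved by inspection.
- On the main branch no elimination is carried out. If the one remaining unknown were transcendental over the known invariants, a Codazzi equation would have exactly one term of degree three in it, which is impossible.

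We keep the branch labels and cross-sections of [1], so that the generators and invariant derivatives are the same as there. We also use the commutator trick of [8, 11] and the asymptotic normal form of [4]. At parabolic points our strategy is that of [1, 3], and the gain is a shorter calculation. We also work out the ruled sub-branches that [1] leaves to the reader.

Section 2 contains the general facts we need, and Section 3 the first normalizations. Elliptic and hyperbolic points are treated in Section 4 and parabolic points in Section 5. The complete statement is Theorem 6.1.

## 2 Background material

### 2.1 Normal frames

A *frame* at a point $z$ of a smooth surface $S\subset\mathbb R^3$ is a basis $e_1,e_2,e_3$ with $e_1,e_2$ tangent to $S$. Writing points as $z+xe_1+ye_2+ue_3$, we represent $S$ near $z$ as a graph $u=f(x,y)$. The coefficients
$$f_{ij}=\partial_x^i\partial_y^jf(0,0),$$
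of *order* $i+j$, are functions of the frame. They vanish in orders $0$ and $1$.

A *branch* consists of the jets of those surfaces on which certain relative invariants vanish identically (written $\equiv0$) and certain others vanish nowhere (written $\ne0$). On each branch we prescribe constant values for some of the $f_{ij}$. The frames realizing these values are called *normal*, and they form a bundle $\mathcal B\to S$.

In every case the $f_{ij}$ will turn out to be constant on the components of the fibres of $\mathcal B$. As in [1], we work locally and choose one of the finitely many components; see [9] for a discussion of this ambiguity. The $f_{ij}$ are then differential invariants. Any differential invariant is a function of finitely many of them, as one sees by evaluating it in the coordinates of a normal frame [6, 12].

### 2.2 Recurrence relations

Define one-forms $\omega^1,\omega^2$ and $\mu=(\mu^i_j)$ by $dz=\omega^1e_1+\omega^2e_2$ and $de_j=-\sum_i\mu^i_je_i$. Exterior differentiation gives
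$$d\omega^i=\sum_j\mu^i_j\wedge\omega^j,\qquad d\mu=\mu\wedge\mu. \tag{2.1}$$

Put $L^i=x\mu^i_1+y\mu^i_2+f\mu^i_3$. When the frame moves, the coordinates of a fixed point of $S$ vary according to $dx=L^1-\omega^1$, $dy=L^2-\omega^2$, $du=L^3$. Differentiating $u=f(x,y)$ therefore gives
$$df=f_x\,(\omega^1-L^1)+f_y\,(\omega^2-L^2)+L^3, \tag{2.2}$$
where $d$ now acts on the Taylor coefficients of $f$ only. This is the generating series of the Fels–Olver recurrence relations [6]. With zero on the left, it is the tangency equation used to find homogeneous surfaces [5]. The link between the two is noted in [7].

If the fibres of $\mathcal B$ are finite, the *invariant derivatives* $\mathcal D_1,\mathcal D_2$ are the vector fields dual to $\omega^1,\omega^2$. Otherwise we complete $\omega^1,\omega^2$ to a coframe of $\mathcal B$ by some entries of $\mu$, called *free*, and require $\mathcal D_1,\mathcal D_2$ to annihilate these entries. Set $M_i=\mu(\mathcal D_i)$. Since the $L^i$ vanish at $x=y=0$, equation (2.2) gives
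$$\mathcal D_1f_{ij}=f_{i+1,j}+R_{ij}(M_1),\qquad \mathcal D_2f_{ij}=f_{i,j+1}+R_{ij}(M_2). \tag{2.3}$$
Here $R_{ij}$ is linear in the matrix entries and is a universal polynomial in the coefficients of order at most $i+j$.

### 2.3 Generating invariants

**Definition 2.1.** An invariant $I$ *generically generates* the algebra of differential invariants if, locally on a dense open subset of the branch, every differential invariant is a function of $I$ and finitely many of its iterated invariant derivatives.

Induction on the order in (2.3) shows that each $f_{ij}$ is a universal polynomial in the entries of $M_1,M_2$ and their iterated derivatives. This proves the following known fact; compare [8, Theorem 7].

**Proposition 2.2.** *If the entries of $M_1,M_2$ are generically functions of $I$ and its invariant derivatives, then $I$ generically generates. If they are fixed constants, then all differential invariants are constant.*

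Finally, write $[\mathcal D_1,\mathcal D_2]=k\mathcal D_1-l\mathcal D_2$. Applying this to $I$ and to $\mathcal D_1I$ gives two linear equations for $k,l$, with determinant
$$\Delta(I)=\mathcal D_2I\cdot\mathcal D_1^2I-\mathcal D_1I\cdot\mathcal D_2\mathcal D_1I .$$
Where $\Delta(I)\ne0$, both $k$ and $l$ are thus rational in the derivatives of $I$. This is the *commutator trick*.

## 3 Low-order normalizations

A change of frame is a linear substitution in the equation $u=f(x,y)$. The first branching is by the rank of the quadratic part of $f$.

**Rank two.** We make the quadratic part equal to $xy$. At elliptic points this requires complex coordinates with $y=\bar x$, and all formulas are then read in the complexification.

The substitution $(x,y)\to(x+\alpha u,\,y+\alpha'u)$ adds $\alpha xy^2+\alpha'x^2y$ to the cubic part. So there is a unique choice of $\alpha,\alpha'$ for which
$$\begin{gathered}f=xy+\tfrac13(\beta x^3+\gamma y^3)+Q+\cdots,\\ Q=\tfrac1{12}\big(ax^4+4bx^3y+6cx^2y^2+4b'xy^3+a'y^4\big).\end{gathered} \tag{3.1}$$
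The remaining substitutions are the exchange of $x$ and $y$ and the scalings
$$(x,y,u)\to(\lambda x,\kappa y,\lambda\kappa u),\qquad f_{ij}\to\lambda^{i-1}\kappa^{j-1}f_{ij}. \tag{3.2}$$
At elliptic points $\kappa=\bar\lambda$ and $\gamma=\bar\beta$. The product $\beta\gamma$ is a non-zero multiple of the Pick invariant. These substitutions leave three cases:
$$\textbf{EH.1}\colon\ \beta=\gamma=1,\qquad \textbf{EH.2}\colon\ \beta\equiv\gamma\equiv0,\qquad \textbf{H.3}\colon\ \beta=1,\ \gamma\equiv0 .$$
The last occurs only at hyperbolic points.

**Rank one (Case P.1).** We make the quadratic part equal to $x^2/2$. Since $f_{xx}f_{yy}=f_{xy}^2$, we have
$$f=g(x)+h(x)\,y+\tfrac12r(x)\,y^2+\cdots,\qquad r=h'^2/g''. \tag{3.3}$$
Write $g_n=f_{n0}$ and $h_n=f_{n1}$. The remaining substitutions are
$$(x,y,u)\to(\lambda x+\alpha u,\ \kappa y+tx+\rho u,\ \lambda^2u). \tag{3.4}$$
They send $h_2$ to $\kappa h_2$ and $g_3$ to $\lambda g_3+3th_2+3\alpha/\lambda$. We use $\alpha$ to set $g_3=0$, and distinguish
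$$\textbf{P.1.1}\colon\ h_2\neq0,\qquad \textbf{P.1.2}\colon\ h_2\equiv0 .$$

**Rank zero (Case P.2).** The surface is a plane, so $f=0$ and all invariants are constant.

## 4 Elliptic and hyperbolic points

Insert (3.1) in (2.2). As $\beta$ and $\gamma$ are constant, the terms of degrees one, two and three read
$$\begin{aligned}
y\omega^1+x\omega^2&=-x\mu^3_1-y\mu^3_2,\\
\beta x^2\omega^1+\gamma y^2\omega^2&=y(x\mu^1_1+y\mu^1_2)+x(x\mu^2_1+y\mu^2_2)-xy\,\mu^3_3,\\
Q_x\omega^1+Q_y\omega^2&=\beta x^2(x\mu^1_1+y\mu^1_2)+\gamma y^2(x\mu^2_1+y\mu^2_2)\\
&\quad+xy(y\mu^1_3+x\mu^2_3)-\tfrac13(\beta x^3+\gamma y^3)\mu^3_3 .
\end{aligned}$$
With $\sigma=\mu^1_1$, $\tau=\mu^2_2$ and $m=c-\beta\gamma$, they say that
$$\mu=\begin{pmatrix}\sigma&\gamma\omega^2&m\omega^1+b'\omega^2\\ \beta\omega^1&\tau&b\omega^1+m\omega^2\\ -\omega^2&-\omega^1&\sigma+\tau\end{pmatrix},\qquad
\begin{aligned}a\omega^1+b\omega^2&=\beta(2\sigma-\tau),\\ b'\omega^1+a'\omega^2&=\gamma(2\tau-\sigma).\end{aligned} \tag{4.1}$$

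Along any field of such frames, let $\mathcal D_1,\mathcal D_2$ be dual to $\omega^1,\omega^2$, and define $k,l,p,q$ by
$$\sigma=(p-l)\,\omega^1+k\,\omega^2,\qquad \tau=l\,\omega^1+(q-k)\,\omega^2 .$$
Then
$$a=\beta(2p-3l),\qquad b=\beta(3k-q),\qquad b'=\gamma(3l-p),\qquad a'=\gamma(2q-3k). \tag{4.2}$$
By Proposition 2.2, a generator need only produce the five functions $c,k,l,p,q$.

Put $\Omega=\omega^1\wedge\omega^2$. From (2.1) we get $d\omega^1=-k\Omega$ and $d\omega^2=l\Omega$, so that
$$[\mathcal D_1,\mathcal D_2]=k\mathcal D_1-l\mathcal D_2,\qquad d(v\omega^1+w\omega^2)=(\mathcal D_1w-\mathcal D_2v-kv+lw)\,\Omega. \tag{4.3}$$
Next, (2.1) gives $d\tau=-d\sigma=c\,\Omega$. These are the Gauss equations
$$\mathcal D_2p+kp=\mathcal D_1q+lq=c+\mathcal D_1k+\mathcal D_2l+2kl. \tag{4.4}$$
It also gives $d\mu^2_3=\beta b'\Omega+\mu^2_3\wedge\sigma$ and $d\mu^1_3=-\gamma b\,\Omega+\mu^1_3\wedge\tau$. These are the Codazzi equations
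$$\begin{aligned}\mathcal D_1m-\mathcal D_2b+mp&=\beta b'+2kb,\\ \mathcal D_2m-\mathcal D_1b'+mq&=\gamma b+2lb'.\end{aligned} \tag{4.5}$$
Equations (4.4) and (4.5) are the classical integrability conditions of affine surface theory [2], written in our frame.

### 4.1 Case EH.1

Here $\beta=\gamma=1$, and by (3.2) there are finitely many normal frames at each point. Let $\epsilon=1$ at elliptic points and $\epsilon=-1$ at hyperbolic points, and let $\iota^2=-\epsilon$. The constant substitution $2x=X+\iota Y$, $2y=X-\iota Y$, $2u=U$ turns (3.1) into the real normal form of [1],
$$U=\tfrac12(X^2+\epsilon Y^2)+\tfrac16(X^3-3\epsilon XY^2)+\cdots .$$
Its invariant derivatives are $\mathcal D_X=\frac12(\mathcal D_1+\mathcal D_2)$ and $\mathcal D_Y=\frac\iota2(\mathcal D_1-\mathcal D_2)$. Put $s=p+q$. By (4.2), the proposed generator is
$$I=4U_{Y^4}=a-4b+6c-4b'+a'=6(c+s)-15(k+l). \tag{4.6}$$

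The Taylor coefficients of $U$ of order at least four can be prescribed arbitrarily. Hence the $f_{ij}$ with $i+j\ge4$ are algebraically independent. Let $K$ be the field they generate over $\mathbb C$. By (4.2),
$$3k=a'+2b,\qquad 3l=a+2b',\qquad p=a+b',\qquad q=a'+b. \tag{4.7}$$
So $M_1,M_2$ involve only coefficients of order four, and (2.3) makes $\mathcal D_1,\mathcal D_2$ derivations of $K$. Let $F\subset K$ be the subfield generated over $\mathbb C$ by $I$ and its iterated derivatives. We write $v\sim w$ when $v-w\in F$. Such a relation may be differentiated, or multiplied by an element of $F$.

*Step 1: $k$, $l$ and $c+s$ lie in $F$.* By (2.3), $f_{60}$ occurs in $\mathcal D_1^2I$ and in none of the other three factors of $\Delta(I)$. Also $\mathcal D_2I\neq0$, because it contains $f_{05}$. Hence $\Delta(I)\ne0$ in $K$, and the commutator trick gives $k,l\in F$. By (4.6), $n=c+s$ lies in $F$ too.

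*Step 2: $p$ and $q$ are quadratic in $s$.* We have $m=n-1-s$, $b\sim-q$ and $b'\sim-p$. The sum of the two Codazzi equations and the sum of the two Gauss equations are therefore
$$-\mathcal D_2p-\mathcal D_1q+ms\sim-s-2kq-2lp,\qquad \mathcal D_2p+\mathcal D_1q+kp+lq\sim-2s .$$
Adding these and substituting $q=s-p$, we get
$$(l-k)\,p\sim s^2-(n+2+2k+l)\,s .$$
By (4.7), $l-k\ne0$ in $K$. So $p$ and $q$ are polynomials in $s$ over $F$, each of degree exactly two.

*Step 3: $s$ is algebraic over $F$.* Suppose not. Then each element of $F(s)$ has a degree, that of its numerator minus that of its denominator. If $P\in F[s]$ has degree at most two, then
$$\mathcal D_iP=\frac{dP}{ds}\,\mathcal D_is+(\text{a polynomial of degree at most two}). \tag{4.8}$$
By (4.4), $\mathcal D_2p$ and $\mathcal D_1q$ are polynomials of degree at most two. Taking $P=p$ and $P=q$ in (4.8), we see that $\mathcal D_2s$ and $\mathcal D_1s$ lie in $F(s)$ and have degree at most one. By (4.8) again, $\mathcal D_1m$ and $\mathcal D_2b$ have degree at most two. In the first Codazzi equation, $mp$ now has degree three while every other term has degree at most two. This is a contradiction.

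The invariant $s=2\mu^3_3(\mathcal D_X)$ is real. Moreover $F=F_0(\sqrt{-1})$, where $F_0$ is generated over $\mathbb R$ by $I$ and its derivatives along $\mathcal D_X,\mathcal D_Y$. So $s$ has a minimal polynomial $\Pi$ over $F_0$, and $\Pi'(s)$ is a non-zero rational function of the Taylor coefficients. Outside a proper algebraic subset, the implicit function theorem therefore expresses $s$ locally through the coefficients of $\Pi$. Since $c,k,l,p,q\in F[s]$, Proposition 2.2 yields the following.

**Theorem 4.1.** *On the branch EH.1, the fourth order invariant $U_{Y^4}$ generically generates the algebra of differential invariants.*

**Remark 4.2.** Although we do not need it, the real invariant $c$ even generates *rationally*. Let $F$ now be generated by $c$ and its derivatives. Step 1, with $f_{42},f_{23}$ in place of $f_{60},f_{05}$, gives $k,l\in F$. Equations (4.4) and (4.5) become linear:
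$$\mathcal D_2p\sim-kp,\qquad \mathcal D_1q\sim-lq,\qquad \mathcal D_1p\sim-cq-2lp,\qquad \mathcal D_2q\sim-cp-2kq .$$
Applying the commutation relation (4.3) to $p$ and to $q$ gives
$$\begin{aligned}(2\mathcal D_2l-\mathcal D_1k+kl-c^2)\,p+(\mathcal D_2c)\,q&\sim0,\\ (\mathcal D_1c)\,p+(2\mathcal D_1k-\mathcal D_2l+kl-c^2)\,q&\sim0 .\end{aligned}$$
By (2.3) and (4.7), the part of the determinant that is quadratic in the fifth order coefficients is $\frac14(f_{41}f_{14}-f_{32}f_{23})\neq0$. Hence $p,q\in F$, and so $F=K$.

### 4.2 Case EH.2

By (4.1), $a=b=a'=b'=0$ and $m=c$. If $c\equiv0$, then $\sigma$ and $\tau$ are free. If $c\ne0$, we scale it to $\pm1$. Then (4.5) gives $p=q=0$ along every field of normal frames, so $\tau=-\sigma$ and $\sigma$ is free. In both cases $M_1,M_2$ are constant, and hence so are all invariants.

### 4.3 Case H.3

Here $\beta=1$ and $\gamma=0$, so $a'=b'=0$ and $m=c$. The remaining scalings have $\kappa=\lambda^2$, and they multiply $a,b,c$ by $\lambda,\lambda^2,\lambda^3$. With $x=X-Y$, $y=X+Y$, $u=2U$, the relative invariants of [1] are $(A_1,A_2,A_3)=(2a,-4b,4c)$.

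The Codazzi equations and the relation $d(a\omega^1+b\omega^2)=d(2\sigma-\tau)=-3c\,\Omega$ read
$$\mathcal D_1c-\mathcal D_2b+cp=2kb,\qquad \mathcal D_2c+cq=0,\qquad \mathcal D_1b-\mathcal D_2a-ka+lb=-3c. \tag{4.9}$$
Recall also that $2p=a+3l$ and $q=3k-b$.

#### 4.3.1 Case H.3.1

Suppose that $a,b,c$ do not all vanish. We use $\lambda$ to normalize the last non-zero one.

**(i) $c\ne0$.** Set $c=\frac14$, that is, $A_3=1$. The first two equations of (4.9) and the commutation relation give
$$q=0,\qquad k=\tfrac13b,\qquad p=4\mathcal D_2b+\tfrac83b^2,\qquad l\,\mathcal D_2b=k\,\mathcal D_1b-[\mathcal D_1,\mathcal D_2]b .$$
So $b$ generates wherever $\mathcal D_2b\ne0$.

It remains to see that this condition is dense. The entries of $M_2$ are constants or multiples of $b$. By (2.3), $2\mathcal D_2b$ is therefore $f_{32}$ plus a function of lower order coefficients. The condition $\gamma\equiv0$ is the differential equation
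$$f_{yyy}+3wf_{xyy}+3w^2f_{xxy}+w^3f_{xxx}=0,$$
where $w$ is the root near zero of $f_{yy}+2wf_{xy}+w^2f_{xx}=0$. By the Cauchy–Kovalevskaya theorem, it leaves the $f_{ij}$ with $j\le2$ arbitrary. Thus $f_{32}$ can be varied within the branch while the 4-jet stays fixed, which proves density.

**(ii) $c\equiv0$, $b\ne0$.** Set $b=\pm1$. Then (4.9) gives $k=0$ and $l=b\,\mathcal D_2a$, so $a$ generates.

**(iii) $b\equiv c\equiv0$, $a\neq0$.** Set $a=1$. Then (4.9) gives $k=0$, so $q=0$ and $2p=1+3l$. The coefficient of $x^4$ in (2.2) gives $f_{50}\omega^1+f_{41}\omega^2=6\sigma-2\tau$. Hence $l=f_{50}-3$, and $f_{50}$ generates.

**Theorem 4.3.** *On the branch H.3.1, the algebra of differential invariants is generically generated by $A_2$ in case (i), by $A_1$ in case (ii), and by $f_{50}$ in case (iii).*

#### 4.3.2 Case H.3.2

If $a\equiv b\equiv c\equiv0$, then $\tau=2\sigma$ by (4.1), and $\sigma$ is free. So $M_1,M_2$ and all invariants are constant.

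## 5 Parabolic points

Put $\sigma=\mu^1_1$, $\nu=\mu^2_1$, and
$$\xi=\omega^1-x\sigma-g\mu^1_3,\qquad \eta=\omega^2-x\nu-g\mu^2_3 .$$
In the notation (3.3), the coefficients of $y^0$ and $y^1$ in (2.2) are
$$dg=g'\xi+h\eta+x\mu^3_1+g\mu^3_3, \tag{5.1}$$
$$dh=h'\xi+r\eta-g'(\mu^1_2+h\mu^1_3)-h^2\mu^2_3+h(\mu^3_3-\mu^2_2)+\mu^3_2. \tag{5.2}$$
Their terms of degree at most one in $x$ give
$$\mu^3_1=-\omega^1,\qquad \mu^3_2=0,\qquad \mu^1_2=h_2\omega^1. \tag{5.3}$$

### 5.1 Case P.1.1

We use $\kappa$ in (3.4) to set $h_2=1$. The parameter $\rho$ then adds $6\rho$ to $g_4$ and does not affect lower orders, so we use it to set $g_4=0$. The parameters $\lambda$ and $t$ remain, and they replace $e_1,e_2$ by $\lambda e_1+te_2,\ e_2$. On a fibre we thus have $\omega^i=0$ and $\sigma=-d\lambda/\lambda$, and $\nu=-dt$ when $\lambda$ is held fixed.

Now $g'=x+\frac1{24}g_5x^4+\cdots$ and $r=x^2+h_3x^3+(\frac14h_3^2+\frac13h_4)x^4+\cdots$. The coefficients of $x^2,x^3,x^4$ in (5.1) give $\mu^3_3,\mu^1_3,\mu^2_3$ in turn, and the coefficient of $x^2$ in (5.2) gives $\mu^2_2$:
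$$\mu=\begin{pmatrix}\sigma&\omega^1&\frac13h_3\omega^2-\nu\\ \nu&h_3\omega^1+\omega^2&\frac16(g_5\omega^1+h_4\omega^2-4h_3\nu)\\ -\omega^1&0&2\sigma-\omega^2\end{pmatrix}. \tag{5.4}$$
The coefficients of $x^3,x^4$ in (5.2) and of $x^5$ in (5.1) then give
$$dh_3=(h_4-h_3^2)\,\omega^1+h_3(2\omega^2-\sigma), \tag{5.5}$$
$$\begin{aligned}dh_4&=(h_5-g_5)\omega^1+(6h_3^2+8h_4)\omega^2-h_3(10\mu^1_3+24\nu)-18\mu^2_3+h_4(\mu^3_3-\mu^2_2-4\sigma)\\ &=(h_5-4g_5-h_3h_4)\,\omega^1+(\tfrac83h_3^2+3h_4)\,\omega^2-2h_4\sigma-2h_3\nu,\end{aligned} \tag{5.6}$$
$$dg_5=g_6\omega^1+(h_5-g_5)\,\omega^2-3g_5\sigma-5h_4\nu-10h_3\mu^2_3. \tag{5.7}$$
By (5.5), $h_3$ is proportional to $\lambda$ on a fibre. This leads to two cases.

#### 5.1.1 Case P.1.1.1

If $h_3\ne0$, we fix $\lambda$ by setting $h_3=1$. Then (5.6) gives $dh_4=2\,dt$ on a fibre, and we fix $t$ by setting $h_4=0$. Equations (5.5)–(5.7) now give
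$$\sigma=2\omega^2-\omega^1,\qquad \nu=\tfrac12(h_5-4g_5)\,\omega^1+\tfrac43\omega^2,\qquad \mathcal D_2g_5=h_5-7g_5+\tfrac{80}9 .$$
So the entries of $M_1,M_2$ are polynomials in $g_5$ and $\mathcal D_2g_5$, and $g_5$ generates.

#### 5.1.2 Case P.1.1.2

If $h_3\equiv0$, then (5.4) gives $d(z+e_2)=0$. Every tangent plane therefore passes through the fixed point $z+e_2$, whose coordinates are $(0,1,0)$. This means that $f=xf_x+(y-1)f_y$. At $y=0$ we get $h=xg'-g$, that is, $h_n=(n-1)g_n$. In particular $h_4=0$.

Since $gg'=\frac12x^3+\frac{21}{720}g_5x^6+\cdots$, equation (5.7) and the coefficient of $x^6$ in (5.1) become
$$dg_5=g_6\omega^1+3g_5(\omega^2-\sigma),\qquad dg_6=g_7\omega^1+4g_6(\omega^2-\sigma)-3g_5\nu .$$

If $g_5\ne0$ (Case P.1.1.2.1), we fix $\lambda$ and $t$ as before by setting $g_5=1$ and $g_6=0$. Then $\sigma=\omega^2$ and $\nu=\frac13g_7\omega^1$, so $g_7$ generates.

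If $g_5\equiv0$ (Case P.1.1.2.2), then $\sigma$ and $\nu$ are free. By (5.4), $M_1,M_2$ and all invariants are constant.

### 5.2 Case P.1.2

If $h_2\equiv0$, then (5.3) shows that the tangent vector $e_2$ has constant direction. Thus $S$ is a cylinder and $f=g(x)$. The parameters $\kappa,t,\rho$ do not affect $f$, and the second row of $\mu$ is free. The coefficients of $x^2,x^3,x^4$ in (5.1) give
$$\mu^3_3=2\sigma,\qquad \mu^1_3=\tfrac13g_4\omega^1,\qquad dg_4=g_5\omega^1-2g_4\sigma .$$

If $g_4\ne0$ (Case P.1.2.1), we scale it to $\pm1$. Then $\sigma=\pm\frac12g_5\omega^1$, so $g_5$ generates.

If $g_4\equiv0$ (Case P.1.2.2), then $\sigma$ is free as well, so $M_1,M_2$ and all invariants are constant.

We have proved the following.

**Theorem 5.1.** *The algebra of differential invariants is generated by $f_{50}$ on the branches P.1.1.1 and P.1.2.1, and by $f_{70}$ on the branch P.1.1.2.1.*

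## 6 Result summary

The cases of Sections 3–5 exhaust all branches. Together they give the theorem of Arnaldsson and Valiquette.

**Theorem 6.1.** *For surfaces in $\mathbb R^3$ under ${\rm A}(3)$, all differential invariants are constant on the branches EH.2, H.3.2, P.1.1.2.2, P.1.2.2 and P.2. On every other branch, the algebra of differential invariants is generically generated by the single invariant listed below.*

| Branch | Conditions | Generator | Order |
|---|---|---|---|
| EH.1 | $\beta\gamma\ne0$ | $U_{Y^4}$ | 4 |
| H.3.1 (i) | $\beta\neq0$, $\gamma\equiv0$, $c\ne0$ | $A_2=-4b$ | 4 |
| H.3.1 (ii) | $\beta\neq0$, $\gamma\equiv c\equiv0$, $b\ne0$ | $A_1=2a$ | 4 |
| H.3.1 (iii) | $\beta\neq0$, $\gamma\equiv c\equiv b\equiv0$, $a\ne0$ | $f_{50}$ | 5 |
| P.1.1.1 | $h_2\ne0$, $h_3\ne0$ | $U_{X^5}=f_{50}$ | 5 |
| P.1.1.2.1 | $h_2\ne0$, $h_3\equiv0$, $g_5\ne0$ | $U_{X^7}=f_{70}$ | 7 |
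| P.1.2.1 | $h_2\equiv0$, $g_4\ne0$ | $U_{X^5}=f_{50}$ | 5 |

The symbols $U_{Y^4}$, $U_{X^n}$ and $A_i$ are those of [1]. Genericity is used only in the first two rows. In the other five, every $f_{ij}$ is a polynomial in the generator and its invariant derivatives.
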